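\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{que}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\cat}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\mathrm{R}\!\opn{Hom}}
\newcommand{\GK}{\opn{GKdim}}
\newcommand{\Kdim}{\opn{Kdim}}
\newcommand{\gr}{\opn{gr}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\Sg}{\mathsf{Sg}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
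\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title[Simple Algebras without Dualizing Complexes]
{Simple Noetherian Algebras of Polynomial Growth without Dualizing Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The singularities of an affine variety are cut out by an ideal. A simple
ring has no ideal that could play this role, so one expects its
singularities to be very mild. Yekutieli and Zhang \cite{YZ2} gave this
expectation a precise form: a noetherian simple ring with a dualizing
complex is Gorenstein. They asked whether the conclusion holds for every
finitely generated noetherian simple algebra of finite Krull or
Gelfand-Kirillov dimension \cite[Question 6.2]{YZ2}. We prove that it does
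not, even when both dimensions are finite. In fact every commutative
singularity occurs in an algebra of this kind.

Throughout, $k$ is a field of characteristic zero, rings are $k$-algebras,
and $\otimes$ is taken over $k$. Modules are left modules unless stated
otherwise, and $A^\circ$ is the opposite of $A$. We write $\cat{Mod} A$ for
the category of $A$-modules and $\cat{mod} A$ for the subcategory of
{\it finite} (that is, finitely generated) ones. A noetherian ring is
{\it Gorenstein} if its injective dimension over itself is finite on both
sides. Dualizing complexes are recalled in Section 5.

\begin{thm}
\label{t1}
Let $T$ be the quantum torus generated by $x^{\pm1},y^{\pm1},t^{\pm1}$ with
relations $xy=yx$, $tx=2xt$ and $ty=3yt$. Let $A\subset T$ be the subalgebra
generated by
\[ x^{\pm1},\quad y^{\pm1},\quad t^{-1},\quad (x-1)^2t,\quad (x-1)(y-1)t,
\quad (y-1)^2t. \]
\begin{enumerate}
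\item $A$ is a finitely presented simple noetherian domain, with
$\GK A=3$ and $\Kdim A=2$.
\item For a suitable finite dimensional generating subspace of $A$, the
associated graded ring $\gr A$ is noetherian.
\item $A$ has infinite injective dimension on both sides.
\item There is no ring $B$ for which a dualizing complex over $(A,B)$ or
over $(B,A)$ exists.
\end{enumerate}
\end{thm}

The non-Gorenstein simple noetherian rings discussed in \cite{YZ2} have
infinite Krull dimension. According to \cite[Corollary 0.3]{YZ2}, a simple
filtered ring is Gorenstein if $\gr A$ is connected graded, noetherian, and
satisfies one of five further conditions. Parts (2) and (3) show that some
further condition is really needed.

The ring responsible for Theorem \ref{t1} is $k[a,b]/(a,b)^2$, and it can be
replaced by others. Recall that the {\it singularity category} $\Dsg(A)$ of a
noetherian ring is the quotient of $\Db(\cat{mod} A)$ by the perfect
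complexes.

\begin{thm}
\label{t2}
Let $\Lambda$ be a nonzero factor ring of a commutative Laurent polynomial
ring in finitely many variables. There exist a finitely generated simple
noetherian domain $A$, of finite Krull and Gelfand-Kirillov dimensions, and an
exact functor $F:\cat{mod}\Lambda\to\cat{mod}A$, with these properties.
\begin{enumerate}
\item $F$ induces a fully faithful functor
$\Db(\cat{mod}\Lambda)\to\Db(\cat{mod}A)$.
\item $F$ induces a fully faithful functor $\Dsg(\Lambda)\to\Dsg(A)$, and
every object of $\Dsg(A)$ is a direct summand of an object in its image.
\item On either side, $A$ has finite injective dimension if and only if
$\Lambda$ is Gorenstein, and finite global dimension if and only if
$\Lambda$ is regular.
\end{enumerate}
\end{thm}

Every scheme of finite type over $k$ is covered by the spectra of such rings
$\Lambda$. (Near a given point, add scalars to the coordinates so that they
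do not vanish, and invert them.)

Behind the question of \cite{YZ2} lies the problem of deciding which finitely
generated noetherian algebras have dualizing complexes
\cite[Question 0.10]{YZ1}. Bell, Brown, Nazemian and Smertnig asked whether
finite Gelfand-Kirillov dimension guarantees an Auslander dualizing complex
\cite[6.18(1)]{BBNS}. Theorem \ref{t1} answers this negatively as well. The
next two results show that neither a grading nor a stronger noetherian
hypothesis restores existence.

\begin{cor}
\label{c3}
There is a noetherian connected graded domain of Gelfand-Kirillov dimension
$4$, generated in degree $1$, which has no dualizing complex.
\end{cor}

\begin{thm}
\label{t4}
Let $D=k\langle x,\partial\rangle$ be the first Weyl algebra, and let
$C:=k[x^2,x^3]+x^3D$. Then $C$ is a finitely generated domain of
Gelfand-Kirillov dimension $2$, the ring $C\otimes B$ is noetherian for every
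noetherian ring $B$, and $C$ has no dualizing complex.
\end{thm}

Noetherian graded algebras without a {\it balanced} dualizing complex have
long been known \cite{SZ, VdB}. As far as we know, no finitely generated
noetherian algebra of finite Gelfand-Kirillov dimension had been shown to
have no dualizing complex at all. In a different direction, Shaul \cite{Sh}
recently constructed a non-simple noetherian ring that has a dualizing
complex and has finite injective dimension on one side only.

The algebras in Theorems \ref{t1} and \ref{t2} belong to a family introduced
by Bell and Rogalski \cite{BR}, who proved their simplicity, and their
noetherian property under a critical density hypothesis. What is new here is
the determination of their homological behavior, the filtration, and the
obstruction to duality in Proposition \ref{obs}. Our noetherian arguments
follow the methods developed for na\"{\i}ve blowups \cite{KRS, RS} and
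geometric idealizers \cite{Si}. We give them in full, in the form we need.

Section 1 contains three commutative lemmas, and Section 2 introduces the
algebras. The proof of Theorem \ref{t2} occupies Section 3. The filtration is
constructed in Section 4. Theorem \ref{t1} and Corollary \ref{c3} are deduced
in Section 5, and Theorem \ref{t4} in Section 6.

\section{Preliminaries}

Fix multiplicatively independent positive rational numbers $q_1,\ldots,q_N$.
Let
\[ R:=k[x_1^{\pm1},\ldots,x_N^{\pm1}], \]
and let $\sigma$ be the automorphism of $R$ with $\sigma(x_i)=q_ix_i$. The
monomials are eigenvectors of $\sigma$, and their eigenvalues are distinct
positive rational numbers.

The first lemma is an instance of the homological Kleiman-Bertini theorem of
\cite{MS}; compare \cite{Si}.

\begin{lem}
\label{tor}
Let $J\subset R$ be an ideal and $M$ a finite $R$-module. For all but
finitely many $n\in\mathbb Z$ we have $\Tor^R_i(M,R/\sigma^n(J))=0$ for every
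$i>0$.
\end{lem}

\begin{proof}
Let $P:=k[s_1^{\pm1},\ldots,s_N^{\pm1}]$, and let $U$ be the quotient of
$P\otimes R$ by the elements $g(s_1x_1,\ldots,s_Nx_N)$, $g\in J$. Taking the
products $s_ix_i$ as new variables, we see that $U\cong P\otimes(R/J)$ as
$P$-modules and $U\cong(R/J)\otimes R$ as $R$-modules. So $U$ is flat over
both rings. If $L\to M$ is a free resolution, then $L\otimes_RU$ is therefore
a $P$-flat resolution of $M\otimes_RU$. By generic flatness, $M\otimes_RU$
becomes $P$-flat after inverting some nonzero $f\in P$. The fiber of $U$ at
$s=(q_1^n,\ldots,q_N^n)$ is $R/\sigma^n(J)$. Hence the required vanishing
holds whenever $f(q_1^n,\ldots,q_N^n)\neq0$.

Now $f(q_1^n,\ldots,q_N^n)=\sum_jc_j\lambda_j^n$, with $c_j\in k^\times$ and
distinct positive rationals $\lambda_j$. Apply a $\mathbb Q$-linear map
$k\to\mathbb Q$ that does not kill $c_1$. In the resulting sum one nonzero
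term dominates as $n\to\infty$, and one dominates as $n\to-\infty$. So the
sum vanishes for only finitely many $n$.
\end{proof}

Following \cite{BR}, call a proper ideal $J\subset R$ {\it lonely} if
$J+\sigma^n(J)=R$ for all $n\neq0$. From now on $J$ is a lonely ideal and
$\Lambda:=R/J$.

In the next lemma $X$ is $\opn{Spec}R$. If $\dim_k\Lambda<\infty$, we also
allow $X=\mathbb P^N\supset\opn{Spec}R$. Let $Z_i\subset X$ be the closed
subscheme defined by $\sigma^i(J)$, with ideal sheaf $\cI_i$. The $Z_i$ are
pairwise disjoint. For $0\le a\le n$ put
\[ \cJ_{a,n}:=\cI_a\cI_{a+1}\cdots\cI_{n-1},\qquad \cJ_n:=\cJ_{0,n}. \]

\begin{lem}
\label{chain}
Let $\cK_n\subset\cJ_n$, $n\ge0$, be coherent ideal sheaves such that
$\cK_n\cI_n\subset\cK_{n+1}$ for all $n$. Then $\cK_n\cI_n=\cK_{n+1}$ for
$n\gg0$.
\end{lem}

\begin{proof}
Consider the coherent ideals $\cK'$ such that $\cK'\mathfrak a\subset\cK_b$
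for some $b$ and some finite product $\mathfrak a$ of ideals $\cI_i$, $i\ge0$,
with repetitions allowed. Since $\cK_b\cJ_{b,n}\subset\cK_n$, this family is
closed under finite sums. So it has a largest member $\cK$, and $\cK$ contains
every $\cK_n$. Fix $\mathfrak a$ and $b$ with $\cK\mathfrak a\subset\cK_b$.
Choose $a\ge b$ so large that $\mathfrak a$ involves only indices $i<a$, and
$\cK\cap\cI_i=\cK\cI_i$ for all $i\ge a$. The second condition can be met by
Lemma \ref{tor}.

Let $n\ge a$. The open sets
\[ Y:=X\setminus(Z_0\cup\cdots\cup Z_{a-1}),\qquad
Y_n:=X\setminus(Z_a\cup\cdots\cup Z_{n-1}) \]
cover $X$. On $Y$ we have
\[ \cK\cJ_{a,n}\subset\cK_n\subset\cK\cap\cJ_{a,n}=\cK\cJ_{a,n}, \]
where the equality is checked locally, using that the $Z_i$ are disjoint.
In particular $\cK_n=\cK$ on $Y\cap Y_n$. Let $\cL_n$ be the ideal that equals
$\cK$ on $Y$ and $\cK_n$ on $Y_n$. Then $\cK_n=\cL_n\cJ_{a,n}$. Checking on
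$Y$ and on $Y_{n+1}$ gives $\cL_n\subset\cL_{n+1}$. This ascending chain
stabilizes, and the lemma follows.
\end{proof}

Recall that a coherent sheaf $\cF$ on $\mathbb P^N$ is {\it $a$-regular} if
$\HH^i(\cF(a-i))=0$ for all $i>0$. In that case $\cF$ is $(a+1)$-regular and
$\cF(a)$ is generated by its sections. The following fact is well known.

\begin{lem}
\label{reg}
Let $\cF$ be $a$-regular and $\cG$ be $b$-regular, and suppose $\cG$ is
locally free outside a finite set. Then $\cF\otimes_{\cO}\cG$ is
$(a+b)$-regular. If $a=b=0$, then
$\HH^0(\cF)\otimes\HH^0(\cG)\to\HH^0(\cF\otimes_{\cO}\cG)$ is surjective.
\end{lem}

\begin{proof}
After twisting, $a=b=0$. By \cite[Proposition 1.8.8]{La}, $\cG$ has a
resolution whose $j$th term is a finite sum of copies of $\cO(-j)$. Tensor it
with $\cF$. The higher homology sheaves of the resulting complex have finite
support, hence no higher cohomology. Chasing through the complex as in
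\cite[Proposition B.1.2]{La}, the vanishing of $\HH^{i+j}(\cF(-i-j))$ for
$j\ge0$ gives $\HH^i((\cF\otimes_{\cO}\cG)(-i))=0$ for $i>0$. The same chase,
started one step later, shows that the kernel of the augmentation has
$\HH^1=0$. This is the second assertion.
\end{proof}

\section{The Algebras of Bell and Rogalski}

Let $T:=R[t^{\pm1};\sigma]$, so that $tr=\sigma(r)t$, and put $u:=t^{-1}$.

\begin{dfn}
Let $J_n:=J\sigma(J)\cdots\sigma^{n-1}(J)$ for $n>0$, and $J_n:=R$ for
$n\le0$. Define
\[ A=A(\sigma,J):=\bigoplus_{n\in\mathbb Z}J_nt^n\subset T. \]
\end{dfn}

We have $J_m\sigma^m(J_n)\subset J_{m+n}$ for all $m,n$, with equality if
$m,n\ge0$. So $A$ is the subalgebra generated by $R$, $u$ and $Jt$, and it is
a finitely generated domain. In the notation of \cite{BR} it is $B(Z_0,R,J)$.

\begin{rem}
\label{opp}
There is an anti-isomorphism $T\to R[t^{\pm1};\sigma^{-1}]$ fixing $R$ and
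$t$. It identifies $A^\circ$ with $A(\sigma^{-1},\sigma^{-1}(J))$, which is an
algebra of the same type with an isomorphic ring $\Lambda$. Hence each
statement about $A$ needs to be proved on one side only.
\end{rem}

\begin{prop}[cf.\ \cite{BR}]
\label{basic}
$A$ is a simple noetherian domain, and $\GK A=N+1$.
\end{prop}

\begin{proof}
A graded right ideal of $A$ has the form $\bigoplus K_nt^n$, where the
$K_n\subset J_n$ are ideals of $R$ satisfying $K_n\subset K_{n-1}$ and
$K_n\sigma^n(J)\subset K_{n+1}$. The first inclusion is an equality for
$n\ll0$ because $R$ is noetherian. The second is an equality for $n\gg0$ by
Lemma \ref{chain}. So graded right ideals are finitely generated. A
$\mathbb Z$-graded ring with this property is right noetherian
\cite[Section 5.4]{NV}.

Let $I\neq0$ be an ideal of $A$. Conjugation by $x_1$ acts on $J_nt^n$ by the
scalar $q_1^{-n}$, so $I$ is graded. Therefore
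\[ \mathfrak b:=\{r\in R\mid ru^m\in I\text{ for some }m>0\} \]
is a nonzero ideal of $R$. Left multiplication by $u$ shows that
$\sigma^{-1}(\mathfrak b)\subset\mathfrak b$. Hence $\mathfrak b$ contains a
monomial, and so $u^m\in I$ for some $m>0$. Then $I$ contains both
$J_mt^mu^m=J_m$ and $u^mJ_mt^m=\sigma^{-m}(J_m)$. These two ideals of $R$ are
comaximal, so $I=A$.

Finally $R[u;\sigma^{-1}]\subset A\subset T$, and the two outer algebras have
Gelfand-Kirillov dimension $N+1$.
\end{proof}

\section{Injective Dimension and Singularity Categories}

The element $u\in A$ behaves like the equation of a smooth divisor in the
theory of $\mathcal D$-modules. We will prove an analogue of Kashiwara's
equivalence, in which the modules supported on the divisor are the
$\Lambda$-modules.

Let $W:=A/Au$. Since $uR=Ru$ and $J=(Jt)u\subset Au$, right multiplication by
$R$ makes $W$ an $A$-$\Lambda$-bimodule.

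\begin{lem}
\label{W}
\begin{enumerate}
\item $W=\bigoplus_{n\ge0}W_n$, where $W_0=\Lambda$ and each $W_n$ is a free
right $\Lambda$-module of rank one. Left multiplication by $u$ kills $W_0$ and
maps $W_{n+1}$ bijectively onto $W_n$.
\item $\RHom_A(W,A)\cong\Lambda^{(\mathbb N)}[-1]$ in
$\Db(\cat{Mod}\Lambda)$.
\item The powers of $u$ form an Ore set of $A$, with localization $T$. Every
$T$-module has projective dimension at most $N+2$ over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The degree $n$ part of $W$ is $W_n=(J_n/J_{n+1})t^n$. It vanishes for
$n<0$. For $n\ge0$ the ideals $J_n$ and $\sigma^n(J)$ are comaximal, so
$J_n/J_{n+1}\cong R/\sigma^n(J)$. An element $r\in R$ acts from the right as
multiplication by $\sigma^n(r)$. Hence $W_n\cong\Lambda$. We have
\begin{equation}
\label{uA}
uJ_{n+1}t^{n+1}=\sigma^{-1}(J)J_nt^n\qquad(n\ge0),
\end{equation}
and $\sigma^{-1}(J)+\sigma^n(J)=R$. So $u:W_{n+1}\to W_n$ is a surjection
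between free $\Lambda$-modules of rank one, and is therefore bijective.

\medskip\noindent
(2) $W$ has the free resolution $0\to A\xrightarrow{\,\cdot u\,}A$. Thus
$\RHom_A(W,A)$ has its only cohomology in degree $1$, and this cohomology is
$A/uA$. Because $ur=\sigma^{-1}(r)u$, the class of $r$ in $\Lambda$ acts on
$A/uA$ as left multiplication by $\sigma^{-1}(r)$. The degree $n$ part of
$A/uA$ vanishes for $n<0$. By \eqref{uA}, for $n\ge0$ it is
$J_n/\sigma^{-1}(J)J_n\cong R/\sigma^{-1}(J)$, which is free of rank one for
this action.

\medskip\noindent
(3) The first assertion holds because $T=\bigcup_nAt^n=\bigcup_nt^nA$. As the
union of an ascending sequence of free modules, $T$ has projective dimension
at most $1$ over $A$. The global dimension of $T$ is at most $N+1$
\cite[7.5.3]{MR}.
\end{proof}

Consider the adjoint functors
\[ F:=W\otimes_\Lambda-\,:\Db(\cat{Mod}\Lambda)\to\Db(\cat{Mod}A),\qquad
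G:=\RHom_A(W,-). \]
On modules $F$ is exact and faithful, and it preserves finiteness. As a
complex of vector spaces, $G(M)[1]$ is the cone of $u:M\to M$.

\begin{prop}
\label{kash}
\begin{enumerate}
\item The unit $V\to GF(V)$ is an isomorphism for every
$V\in\Db(\cat{Mod}\Lambda)$.
\item For every $M\in\Db(\cat{Mod}A)$, the cohomology modules of the cone of
the counit $FG(M)\to M$ are $T$-modules.
\item $F$ is an equivalence from $\cat{Mod}\Lambda$ onto the category of
$A$-modules on which $u$ is locally nilpotent.
\item For $V\in\Db(\cat{Mod}\Lambda)$ and all $i$,
\[ \Ext^{i+1}_A(F(V),A)\cong\Ext^i_\Lambda(V,\Lambda^{(\mathbb N)}). \]
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to check (1) when $V$ is a module. Then Lemma \ref{W}(1) says that
$u$ is surjective on $F(V)$, with kernel $W_0\otimes_\Lambda V=V$.

Let $M'$ be the cone in (2). By (1) we have $G(M')=0$. So $u$ acts bijectively
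on the cohomology of $M'$, and (2) follows from Lemma \ref{W}(3).

The element $u$ is locally nilpotent on each module $F(V)$. If it is locally
nilpotent on a module $M$, then it is both locally nilpotent and bijective on
the cohomology of $M'$. Hence $M'=0$ and $M\cong F(\HH^0G(M))$. Together with
(1) this proves (3). Part (4) is the adjunction combined with Lemma
\ref{W}(2).
\end{proof}

We need a standard description of singularity categories
\cite{KV}, \cite[Section 3]{Be}. For a noetherian ring $B$, let $\Sg(B)$ be
the quotient of $\Db(\cat{Mod}B)$ by the bounded complexes of projective
modules. Every object is isomorphic to $M[s]$ for a module $M$ and some
$s\ge0$. For modules $M$ and $M'$,
\begin{equation}
\label{stab}
\Hom_{\Sg(B)}(M,M')=\varinjlim_n\underline{\Hom}_B(\Omega^nM,\Omega^nM').
\end{equation}
Here $\Omega$ denotes syzygy, and $\underline{\Hom}$ denotes maps modulo those
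that factor through a projective module. The same statements hold in
$\Dsg(B)$ with finite modules. In particular $\Dsg(B)$ is a full subcategory
of $\Sg(B)$.

\begin{proof}[Proof of Theorem \textup{\ref{t2}}]
Write $\Lambda=k[x_1^{\pm1},\ldots,x_{N-1}^{\pm1}]/J'$, let the $q_i$ be
distinct primes, and put $J:=J'R+(x_N-1)R$. This ideal is lonely because
$q_N^n\ne1$ for $n\neq0$. Let $A:=A(\sigma,J)$. It is a finitely generated
simple noetherian domain of finite Gelfand-Kirillov dimension, by Proposition
\ref{basic}.

We claim that every finite $A$-module $M$ satisfies
\[ \Kdim M\le\Kdim\Lambda+1+\beta,\qquad\beta:=\Kdim_T(T\otimes_AM). \]
If $\beta=-1$, then $u$ is locally nilpotent on $M$, and Proposition
\ref{kash}(3) applies. If $\beta\ge0$, then in any descending chain of
submodules of $M$ almost all factors have a smaller value of $\beta$. The claim
follows by induction. Since $\Kdim T\le N+1$, the Krull dimension of $A$ is
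finite.

\medskip\noindent
(1) This is Proposition \ref{kash}(1).

\medskip\noindent
(2) Both $F$ and $G$ preserve finiteness of projective dimension: $W$ has
projective dimension one, and $G$ sends free modules to shifts of free modules
by Lemma \ref{W}(2). So they induce functors between $\Sg(\Lambda)$ and
$\Sg(A)$. These are inverse equivalences, by Proposition \ref{kash}(1,2) and
Lemma \ref{W}(3). Hence $\Dsg(\Lambda)\to\Dsg(A)$ is fully faithful.

It also follows that, up to a shift, any object of $\Dsg(A)$ is a finite module
$M$ admitting an isomorphism $\phi:M\to F(V)$ in $\Sg(A)$, for some
$\Lambda$-module $V$. By \eqref{stab}, $\phi$ comes from a map
$\Omega^nM\to\Omega^nF(V)$. Choose the source to be finite, and compute the
target with the functor $\Omega L=\ker(A\otimes L\to L)$, which commutes with
directed unions. Then the map lands in $\Omega^nF(V_0)$ for some finite
submodule $V_0\subset V$. So $\phi$ factors through $F(V_0)$, and $M$ is a
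direct summand of $F(V_0)$ in $\Dsg(A)$.

\medskip\noindent
(3) If $A$ has finite injective dimension then so does $\Lambda$, by
Proposition \ref{kash}(4). If $A$ has finite global dimension then so does
$\Lambda$, by part (1).

For the converses let $M$ be an $A$-module, and take the triangle
$FG(M)\to M\to M'$. The cohomology of $G(M)$ lies in degrees $0$ and $1$. That
of $M'$ lies in degrees $-1$ and $0$, and consists of $T$-modules. So $M'$ has
projective dimension at most $N+3$. If $\Lambda$ has injective dimension
$e<\infty$, then so does $\Lambda^{(\mathbb N)}$, and Proposition
\ref{kash}(4) gives $\Ext^i_A(M,A)=0$ for $i>\max(e+1,N+3)$. If $\Lambda$ has
global dimension $e<\infty$, then $FG(M)$ has projective dimension at most
$e+1$, so $M$ has projective dimension at most $\max(e+1,N+3)$.
\end{proof}

\section{A Noetherian Filtration}

In this section $\dim_k\Lambda<\infty$, and we use the sheaves of Section 1
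on $X=\mathbb P^N$. Choose $r\ge1$ such that $\cI_0$ is $r$-regular; then so is
every $\cI_i$. Let $H$ be a multiple of the sum of the $N+1$ coordinate
hyperplanes, of degree $d>r$. Put $V_m:=\HH^0(\cO(mH))\subset R$. These spaces
are spanned by monomials, their union is $R$, and $V_m=V_1^m$. Define
\[ \mathrm F_mA:=\bigoplus_{|n|\le m}(J_n\cap V_m)t^n. \]
This is an exhaustive algebra filtration by finite dimensional subspaces, with
$\mathrm F_0A=k$. The construction is compatible with the anti-isomorphism of
Remark \ref{opp}.

As the $Z_i$ are disjoint, $\cJ_{a,n}$ is the tensor product of
$\cI_a,\ldots,\cI_{n-1}$. Lemma \ref{reg} therefore shows that
\begin{equation}
\label{Jreg}
\cJ_{a,n}\text{ is $(n-a)r$-regular.}
\end{equation}

Call a connected graded algebra {\it good} if it is right noetherian and the
Hilbert function of every finite graded right module is eventually a
polynomial. It is enough to test the second condition on cyclic modules, or on
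right ideals. A graded factor ring of a quantum polynomial ring on generators
of degree $1$ is good, by the usual Hilbert-Serre argument.

The algebra in the next lemma is a na\"{\i}ve blowup, and its noetherian
property goes back to \cite{KRS, RS}.

\begin{lem}
\label{plus}
The algebra $S^+:=\bigoplus_{n\ge0}(J_n\cap V_n)t^n$ is good.
\end{lem}

\begin{proof}
Let $I=\bigoplus I_nt^n$ be a nonzero graded right ideal. Define
$\cK_n\subset\cJ_n$ by requiring $\cK_n(nH)$ to be the subsheaf generated by
$I_n\subset\HH^0(\cJ_n(nH))$. Since $\cI_n(H)$ is generated by its sections, we
have $\cK_n\cI_n\subset\cK_{n+1}$. By Lemma \ref{chain} there is an $a$ such
that $\cK_a\neq0$ and $\cK_n=\cK_a\cJ_{a,n}$ for all $n\ge a$.

Put $\cG_n:=\cJ_{a,n}((n-a)H)$. This sheaf is $(a-n)$-regular by \eqref{Jreg}.
By Lemma \ref{reg}, its tensor product with any fixed coherent sheaf has no
higher cohomology for $n\gg0$. Let $\cE$ be the kernel of
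$I_a\otimes\cO\to\cK_a(aH)$, and let $\cE_n$ be the kernel of the surjection
$I_a\otimes\cG_n\to\cK_n(nH)$. The natural maps
\[ \cE\otimes_{\cO}\cG_n\to\cE_n,\qquad
\cK_a(aH)\otimes_{\cO}\cG_n\to\cK_n(nH) \]
are isomorphisms outside a finite set. So $\cE_n$ and $\cK_n(nH)$ have no
higher cohomology for $n\gg0$. For such $n$,
\[ I_n\subset\HH^0(\cK_n(nH))=I_a\cdot\HH^0(\cG_n)
=I_a\,\sigma^a(J_{n-a}\cap V_{n-a})\subset I_n. \]
Hence $I$ is finitely generated, and $\dim_kI_n=\chi(\cK_n(nH))$ for $n\gg0$.

Take a nonzero section $f\in R$ of $\cK_a$. By Lemma \ref{tor} applied to
$R/(f)$, for $n\gg0$ the element $f$ is regular on the finite dimensional
algebra $R/\sigma^n(J)$, and so is a unit there. Thus
$\cK_n/\cK_{n+1}\cong\cO_{Z_n}$ for $n\gg0$. It follows that
$\chi(\cK_n(nH))$ eventually differs from the polynomial
$\chi(\cK_a(nH))-n\dim_k\Lambda$ by a constant.
\end{proof}

\begin{prop}
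\label{filt}
We have $\mathrm F_mA=(\mathrm F_1A)^m$, the ring $\gr A$ is noetherian, and
$\Kdim A=N$.
\end{prop}

\begin{proof}
For $0\le n\le m$ the sheaves $\cJ_n(mH)$ and $\cI_n(H)$ are $0$-regular. So
Lemma \ref{reg} gives
\[ J_{n+1}\cap V_{m+1}=(J_n\cap V_m)\,\sigma^n(J\cap V_1). \]
Together with $V_{m+1}=V_mV_1$, this proves the first assertion.

Next we show that $\gr A$ is good. Put $V_{-1}:=0$, and consider the algebras
\[ S^-:=\bigoplus_{m\ge0}V_mt^{-m},\qquad
E:=\bigoplus_{m\ge0}\ \bigoplus_{|n|\le m}(V_m/V_{m-1})t^n, \]
graded by $m$. Each is generated by finitely many monomials of degree $1$ that
commute up to nonzero scalars, so each is good. Taking the $t^{\pm m}$
component of an element of $\mathrm F_mA$ defines surjective homomorphisms
$\gr A\to S^\pm$. Reducing all coefficients modulo $V_{m-1}$ defines a
homomorphism $\gr A\to E$; call its image $E'$. An element of $\mathrm F_mA$
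killed by all three maps lies in $\mathrm F_{m-1}A$. So the three kernels have
zero intersection, and hence zero product. It therefore suffices to show that
$E'$ is good.

If $m\ge d$ and $0\le n\le m$, then $(m-1)d\ge nr$. By \eqref{Jreg} we get
$\HH^1(\cJ_n((m-1)H))=0$, so $V_{m-1}\to R/J_n$ is surjective. Thus
$V_m=V_{m-1}+(J_n\cap V_m)$, which means that $E'\supset E_{\ge d}$. Any right
ideal $I$ of $E'$ lies between $IE\cdot E_{\ge d}$ and $IE$, and the quotient
of these two right ideals of $E$ is finite dimensional. Both conditions for
goodness therefore pass from $E$ to $E'$.

Consequently every finite right $A$-module $M$ has a Hilbert polynomial, of
degree $\GK M$, and an integer multiplicity that is additive in the usual
sense. In a descending chain of submodules of $M\neq0$, almost all factors thus
have smaller Gelfand-Kirillov dimension. Since $A$ is simple and infinite
dimensional, it has no nonzero finite dimensional modules. By induction,
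$\Kdim M\le\GK M-1$. In particular $\Kdim A\le N$. The opposite inequality
holds because $KA\cap R=K$ for every ideal $K$ of $R$.
\end{proof}

\section{Dualizing Complexes}

We use the definition from \cite{YZ1}.

\begin{dfn}
Let $B$ be left noetherian and $B'$ right noetherian. A {\it dualizing complex
over $(B,B')$} is a bounded complex $\omega$ of $B$-$B'$-bimodules that has
finite injective dimension and finite cohomology modules on each side, and for
which the canonical morphisms $B'\to\RHom_B(\omega,\omega)$ and
$B\to\RHom_{B'^\circ}(\omega,\omega)$ are isomorphisms. When $B'=B$ we speak of
a dualizing complex over $B$.
\end{dfn}

Such a complex induces a {\it duality}, that is, a contravariant triangulated
equivalence, between $\Db(\cat{mod}B)$ and $\Db(\cat{mod}B'^\circ)$
\cite[Proposition 1.3]{YZ1}.

The next proposition says that a duality confines the failure of the Gorenstein
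property to a proper closed subset of the prime spectrum. For simple domains it
recovers the Gorenstein conclusion of \cite[Theorem 0.2]{YZ2}.

\begin{prop}
\label{obs}
Let $B$ be a noetherian domain. Suppose there is a finite $B$-module $M$ such
that the right $B$-module $\Ext^i_B(M,B)$ is faithful for infinitely many $i$.
\begin{enumerate}
\item If $L\in\Db(\cat{mod}B)$ and $\Ext^i_B(M,L)=0$ for $i\gg0$, then all the
cohomology modules of $L$ are torsion.
\item For no right noetherian ring $B'$ is there a duality between
$\Db(\cat{mod}B)$ and $\Db(\cat{mod}B'^\circ)$. In particular there is no
dualizing complex over $(B,B')$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose not. After a shift, $\HH^0L$ is not torsion. The quotient division
ring $Q$ of $B$ is an injective $B$-module, so some morphism $L\to Q$ is nonzero
on $\HH^0L$. Now $Q$ is the directed union of the modules $Bb^{-1}\cong B$, and
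$L$ has a resolution by finite free modules. Hence some morphism $L\to B$ is
nonzero on $\HH^0L$. Choose $B\to L$ so that the composite $B\to L\to B$ is
nonzero. This composite is right multiplication by an element $c\ne0$. The
action of $c$ on $\Ext^i_B(M,B)$ factors through $\Ext^i_B(M,L)$, so it is zero
for $i\gg0$. This contradicts faithfulness.

\medskip\noindent
(2) Suppose $\Phi:\Db(\cat{mod}B)\to\Db(\cat{mod}B'^\circ)$ is a duality, and
choose $L$ with $\Phi(L)\cong B'$. For each finite $B$-module $M'$ there are
natural isomorphisms
\[ \Ext^i_B(M',L)\cong\HH^i\Phi(M'). \]
Taking $M'=M$ and using (1), we find that $P:=\bigoplus_i\HH^iL$ is a torsion
$B$-module. Taking $M'=B$, we find that $P\cong\bigoplus_i\HH^i\Phi(B)$ is a
$B$-$B'$-bimodule, finite over $B'^\circ$. By the Ore condition, some nonzero
$c\in B$ kills a finite set of $B'^\circ$-generators of $P$. So $cP=0$. Let
$\rho$ be right multiplication by $c$ on $B$. Then $\Phi(\rho)$ is an
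endomorphism of a bounded complex that vanishes on cohomology, so it is
nilpotent. Hence $c$ is nilpotent, which is impossible in a domain.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t1}}]
The algebra in the theorem is $A(\sigma,J)$ with $N=2$, $(q_1,q_2)=(2,3)$ and
$J=(x-1,y-1)^2$. Parts (1) and (2) are contained in Propositions \ref{basic}
and \ref{filt}, except for finite presentation. To see that, let
\[ S:=\bigoplus_{m\ge0}(\mathrm F_mA)z^m\subset A[z] \]
be the Rees ring. It is connected graded and $S/zS=\gr A$ is noetherian. So $S$
is noetherian. A noetherian connected graded algebra is finitely presented, and
$A=S/(z-1)$.

The local artinian ring $\Lambda\cong k[a,b]/(a,b)^2$ has a two dimensional
socle, so it is not Gorenstein, and $\Ext^i_\Lambda(k,\Lambda)\ne0$ for all
$i\ge0$. Put $M:=F(k)$. Proposition \ref{kash}(4) gives
\begin{equation}
\label{nonzero}
\Ext^i_A(M,A)\neq0\quad\text{for all }i\ge1.
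\end{equation}
These right modules are faithful because $A$ is simple. Parts (3) and (4) now
follow from \eqref{nonzero}, Proposition \ref{obs} and Remark \ref{opp}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{c3}}]
Keep the notation of the preceding proof. The Rees ring $S$ is a noetherian
domain, generated in degree $1$ by Proposition \ref{filt}. It lies in $T[z]$
and contains the quantum polynomial ring generated by $z,xz,yz,uz$. So
$\GK S=4$.

Let $\widetilde M$ be the Rees module of a good filtration of $M$. Reduction
modulo $z-1$ is exact on graded $S$-modules. Applying it to a resolution of
$\widetilde M$ by finite graded free modules, and to the dual complex, we get
\[ \Ext^i_S(\widetilde M,S)\otimes_SA\cong\Ext^i_A(M,A). \]
The annihilator of $\Ext^i_S(\widetilde M,S)$ is a graded ideal, and nonzero
homogeneous elements of $S$ have nonzero images in $A$. So by \eqref{nonzero}
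this annihilator is zero for $i\ge1$. Now apply Proposition \ref{obs}.
\end{proof}

The Auslander property in \cite[Corollary 0.3]{YZ2} can fail too, even for a
simple algebra of finite global dimension.

\begin{exa}
Take $N=2$ and $J=(x_1-1,x_2-1)$, so that $\Lambda=k$. By Section 3, $A$ has
finite global dimension, and hence the bimodule $A$ is a dualizing complex. As a
right $R$-module, $J_nt^n$ is isomorphic to $\sigma^{-n}(J_n)$, which is free
locally at $J$. So $\Tor^R_i(A,R/J)=0$ for $i>0$, and the Koszul complex gives
\[ \Ext^2_A(A/AJ,A)\cong\Ext^2_R(R/J,A)\cong A/JA. \]
The class of $(x_1-1)t$ in $A/JA$ is nonzero, and right multiplication by $u$
kills it. The right module $A/uA$ is simple, by Proposition \ref{kash}(3) for
$A^\circ$. So $A/uA$ embeds in $\Ext^2_A(A/AJ,A)$. But
$\Ext^1_{A^\circ}(A/uA,A)\ne0$, which violates the Auslander condition. By
\cite[Theorem 0.2 and Section 4]{YZ2}, every dualizing complex over $A$ is a
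shifted invertible bimodule, and is Auslander only if $A$ is. Thus $A$ has
dualizing complexes, and none of them is Auslander.
\end{exa}

\section{A Subalgebra of the Weyl Algebra}

Let $D$ and $C$ be as in Theorem \ref{t4}, and put $L:=x^3D$. Then
$C=k\oplus kx^2\oplus L$, and $L$ is an ideal of $C$. The factor ring
$\Gamma:=C/L$ is the ring of dual numbers. The ring $C$ is a subidealizer, and
the first two steps below use the classical methods for such rings
\cite[Section 5.5]{MR}.

\begin{lem}
\label{weyl}
Let $B$ be a noetherian ring and $P$ a finite left or right module over
$D\otimes B$. Then the kernel of $x^3$ on $P$ is a finite $B$-module.
\end{lem}

\begin{proof}
It is enough to treat the kernel of $x$, and by symmetry we may take $P$ to be
a left module. If $V\subset\ker x$ is a $B$-submodule, then
$DV=\bigoplus_i\partial^iV$ meets $\ker x$ exactly in $V$, because
$x\partial^iv=-i\partial^{i-1}v$. Since $D\otimes B$ is noetherian, $\ker x$ is
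a noetherian $B$-module.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t4}}]
Step 1. As $D$ is simple, we can write $1=\sum_ia_ix^3b_i$ with
$a_i,b_i\in D$. Insert this expression between consecutive letters of a word in
$x$ and $\partial$. We see that $C$ is generated by $x^2$ and the finitely many
elements $x^3bga$, where $b\in\{1\}\cup\{b_i\}$, $g\in\{1,x,\partial\}$ and
$a\in\{1\}\cup\{a_i\}$. The elements $(x^3)^i(x^3\partial)^j$ are linearly
independent and $C\subset D$, so $\GK C=2$.

\medskip\noindent
Step 2. Let $B$ be noetherian and write $D_B:=D\otimes B$. Given an ascending
chain of right ideals $I_j$ of $C\otimes B$, the right ideals $I_jL$ of $D_B$
stabilize, say at $K$. For large $j$ we have $K\subset I_j$, and $I_j/K$ lies in
the kernel of $x^3$ on $D_B/K$. By Lemma \ref{weyl} the chain stabilizes.

Given an ascending chain of left ideals $I_j$, the left ideals $DI_j$ of $D_B$
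stabilize, say at $K$. For large $j$,
\[ x^3K=LI_j\subset I_j\subset K\cap(C\otimes B). \]
The quotient of the outer terms is an extension of a submodule of
$\Gamma\otimes B$ by $(K\cap x^3D_B)/x^3K$. The latter is isomorphic to the
kernel of $x^3$ on $D_B/K$. So the quotient is a finite $B$-module, and again
the chain stabilizes. Hence $C\otimes B$ is noetherian.

\medskip\noindent
Step 3. For $g\in D$ we have $g=\sum_ia_i(x^3b_ig)$, with $x^3b_ig\in C$. By the
dual basis lemma, $L\cong D$ is a projective right $C$-module. Identify
$\Hom_{C^\circ}(L,C)$ with the set of elements $q$ in the quotient division ring
such that $qL\subset C$. For such $q$, the right $D$-module $(qL+L)/L$ is finite
dimensional, hence zero. Therefore $\Hom_{C^\circ}(L,C)=D':=x^3Dx^{-3}$. It
follows that $\RHom_{C^\circ}(\Gamma,C)\cong(D'/C)[-1]$, with $\Gamma$ acting by
right multiplication. By adjunction,
\[ \Ext^{i+1}_{C^\circ}(k,C)\cong\Ext^i_\Gamma(k,D'/C). \]

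As a right $k[x]$-module, $D'/L\cong D/Dx^3$ is a countable direct sum of copies
of $k[x]/(x^3)$. Each copy is isomorphic to $\Gamma\oplus k$ over $\Gamma$. The
ring $\Gamma$ is self-injective, and $\Ext^i_\Gamma(k,k)=k$ for all $i\ge0$. So
the exact sequence $0\to\Gamma\to D'/L\to D'/C\to0$ shows that
$\Ext^i_{C^\circ}(k,C)$ is infinite dimensional for every $i\ge2$.

Every nonzero ideal $I$ of $C$ contains $LIL=x^3(DIx^3D)=L$, and so has finite
codimension. Thus a finite $C$-module of infinite dimension is faithful. This
applies to the modules $\Ext^i_{C^\circ}(k,C)$, $i\ge2$. By Proposition
\ref{obs} for the ring $C^\circ$, there is no dualizing complex over $C$.
\end{proof}

The algebra $C$ is not simple. On the other hand, by \cite{BR} the construction
of Section 2 does not give strongly noetherian rings when $Z_0$ has codimension
at least two. We do not know the answer in the two cases of
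\cite[Question 6.2]{YZ2} that this leaves open.

\begin{que}
Let $A$ be a finitely generated simple noetherian algebra of finite
Gelfand-Kirillov dimension. Must $A$ be Gorenstein if $\GK A<3$? Must it be
Gorenstein if $A\otimes B$ is noetherian for every noetherian ring $B$?
\end{que}

\begin{thebibliography}{BBNS}

\bibitem[Be]{Be} A. Beligiannis, The homological theory of contravariantly
finite subcategories: Auslander-Buchweitz contexts, Gorenstein categories and
(co-)stabilization, Comm. Algebra {\bf 28} (2000).

\bibitem[BBNS]{BBNS} J. P. Bell, K. Brown, Z. Nazemian and D. Smertnig, On
noncommutative bounded factorization domains and prime rings,
arXiv:2206.10115.

\bibitem[BR]{BR} J. Bell and D. Rogalski, $\mathbb Z$-graded simple rings,
Trans. Amer. Math. Soc. {\bf 368} (2016); arXiv:1310.5406.

\bibitem[KRS]{KRS} D. S. Keeler, D. Rogalski and J. T. Stafford, Na\"{\i}ve
noncommutative blowing up, Duke Math. J. {\bf 126} (2005).

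\bibitem[KV]{KV} B. Keller and D. Vossieck, Sous les cat\'egories
d\'eriv\'ees, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 305} (1987).

\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, {\it Noncommutative
Noetherian Rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem[MS]{MS} E. Miller and D. E. Speyer, A Kleiman-Bertini theorem for
sheaf tensor products, J. Algebraic Geom. {\bf 17} (2008).

\bibitem[NV]{NV} C. N\u{a}st\u{a}sescu and F. Van Oystaeyen, {\it Methods of
Graded Rings}, Lecture Notes in Math. {\bf 1836}, Springer, 2004.

\bibitem[RS]{RS} D. Rogalski and J. T. Stafford, Na\"{\i}ve noncommutative
blowups at zero-dimensional schemes, J. Algebra {\bf 318} (2007).

\bibitem[Sh]{Sh} L. Shaul, Gorenstein symmetry can fail for noetherian rings,
arXiv:2611.32871.

\bibitem[Si]{Si} S. J. Sierra, Geometric idealizer rings, Trans. Amer. Math.
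Soc. {\bf 363} (2011).

\bibitem[SZ]{SZ} J. T. Stafford and J. J. Zhang, Examples in non-commutative
projective geometry, Math. Proc. Cambridge Philos. Soc. {\bf 116} (1994).

\bibitem[VdB]{VdB} M. Van den Bergh, Existence theorems for dualizing complexes
over non-commutative graded and filtered rings, J. Algebra {\bf 195} (1997).

\bibitem[YZ1]{YZ1} A. Yekutieli and J. J. Zhang, Rings with Auslander dualizing
complexes, J. Algebra {\bf 213} (1999); arXiv:math/9804005.

\bibitem[YZ2]{YZ2} A. Yekutieli and J. J. Zhang, Dualizing complexes and
tilting complexes over simple rings, J. Algebra {\bf 256} (2002). We follow the
numbering of the 2001 preprint.

\end{thebibliography}

\end{document}
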